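\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=28mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\md}{\,\mathrm{d}}
\newcommand{\one}{\bm{1}}

\title{Aggregate Markov models in life insurance:\\ a short proof of the compensator formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In an aggregate Markov model, the state of the insured is the observable component of a time-inhomogeneous Markov chain. Ahmad, Bladt, and Furrer expressed the compensators of the observable counting processes as ratios of matrix products. We give a short proof of their theorem, valid for all locally integrable transition rates. The normalized matrix product is taken as a candidate for the conditional distribution of the hidden state. A pathwise identity shows that the mean absolute error of this candidate satisfies a homogeneous Gr\"onwall inequality, so the error is zero. The proof involves no induction over the jumps and computes no distribution of a jump time. The formulas for the sojourn times and for the occupation probabilities used in valuation are recovered as consequences.
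\end{abstract}

\section{Introduction}\label{sec:intro}

In this paper, we give a short proof of the characterization of the fundamental martingales of an aggregate Markov model, due to Ahmad, Bladt, and Furrer~\cite[Theorem~4.3]{ABF}. In such a model, the states of a time-inhomogeneous Markov chain are grouped into macrostates, and only the macrostate is observed. The theorem expresses the intensities of the observed transitions through a matrix product taken along the observed path.

The classic route to such formulas passes through the distribution of the jumps. For homogeneous chains, matrix product densities of the sojourn times have long been known, see for instance~\cite{FredkinRice}. The proof in~\cite{ABF} takes this route and has three stages. An induction over the jumps, with two nested infinitesimal expansions, gives the joint law of the next jump time and the microstate entered. The conditional distributions of the observed marked point process are derived from this law. They are then inserted into the general hazard formula for compensators~\cite[Proposition~4.4.1]{Jacobsen}.

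A second route passes through the filter, that is, the conditional distribution of the hidden state. Filters for partially observed chains go back at least to Rudemo~\cite{Rudemo}. The works closest to ours are those of Confortola and Fuhrman~\cite{CF} and Calvia~\cite{Calvia}, which treat the present observation scheme in the homogeneous case. The former observe the chain on dyadic grids and pass to the limit, after a separate argument showing that the normalizing constants are positive; see~\cite{CSET} for a related approach. The latter applies the general filtering theorem of~\cite[Chapter~VIII]{Bremaud}, which rests on martingale representation, and then identifies the Radon--Nikodym derivatives in the resulting nonlinear equation. Path-dependent characteristics are handled by that method in~\cite{BCC}, and related models are treated by a change of measure in~\cite{Kouritzin}.

Our contribution is a direct verification of the filter that replaces these derivations. We multiply the error of the candidate by an arbitrary bounded function of the observed history. The drift of this product turns out to be the error itself multiplied by an observable vector (Lemma~\ref{lem:path}), and Gr\"onwall's inequality finishes the argument. Apart from basic properties of conditional expectations, the only probabilistic input is Dynkin's martingale for the fully observed chain. We use no induction over the jumps, conditioning on null events, hazard formula, discretization, martingale representation, or change of measure. Positivity of the normalizing constants comes out as a by-product.

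Several ingredients are borrowed. The form of the filter is known from the works just cited. Representing a chain by its indicator vector is standard~\cite{EAM}. Characterizing an estimate by orthogonality of its error to the observations is the principle behind~\cite{Kalman}, and identifying a filter through a uniqueness argument is the theme of~\cite{KurtzOcone}. The step from the filter to the compensator, which we write out, is the usual projection of an intensity onto a smaller filtration, see~\cite[Chapter~II]{Bremaud} and~\cite{Calvia}. We have not seen the verification by means of Lemma~\ref{lem:path} elsewhere.

Section~\ref{sec:prelims} records the standard facts that we use, and Section~\ref{sec:setup} defines the model and the candidate. The main theorem is stated in Section~\ref{sec:propZ}. Section~\ref{sec:valuation} recovers the occupation probabilities of~\cite[Theorem~5.1]{ABF}, and Section~\ref{sec:conc} contains some final comments. All proofs are collected in Appendix~\ref{ap:A}, and none of them uses a result from~\cite{ABF} or from filtering theory.

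\section{Preliminaries}\label{sec:prelims}

This section fixes notation and recalls some facts on product integrals and on fully observed Markov chains. We write $\bm I$ for an identity matrix and $\one$ for a column of ones, with dimensions given by the context. The norm $|\bm A|$ is the largest absolute row sum of $\bm A$. It is submultiplicative, and it reduces to the $\ell^1$-norm for rows and to the maximum norm for columns.

\subsection{Product integrals}

Let $\bm A$ be a locally integrable square matrix function. Its product integral $\bm F(t,s)=\prod_t^s(\bm I+\bm A(x)\md x)$ is the unique locally bounded solution of
\begin{equation}\label{eq:forward}
\bm F(t,s)=\bm I+\int_t^s \bm F(t,x)\bm A(x)\md x,\qquad s\ge t,
\end{equation}
and it is the sum of the Peano series obtained by iterating this equation, see~\cite{GillJohansen}. If $\bm I$ is replaced by a row vector $\bm u$, the unique solution is $\bm u\bm F(t,s)$. When the off-diagonal entries of $\bm A$ are non-negative, we have entrywise
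\begin{equation}\label{eq:positive}
\bm F(t,s)\ge e^{-\int_t^s|\bm A(x)|\md x}\,\bm I .
\end{equation}
Indeed, $e^{\int_t^s|\bm A(x)|\md x}\bm F(t,s)$ is the product integral of $\bm A+|\bm A|\bm I\ge\bm 0$, whose Peano series starts with $\bm I$ and has non-negative terms.

\subsection{Markov chains}\label{subsec:chains}

Let $\bm X$ be a Markov jump process on a finite set, with natural filtration $\mathbb F^X=\{\F^X(t)\}_{t\ge0}$ and a Borel, locally integrable intensity matrix function $\bm M$. Thus its paths are right-continuous with finitely many jumps on bounded intervals, and its transition matrices are $\bm P(t,s)=\prod_t^s(\bm I+\bm M(x)\md x)$.

Let $\bm\xi(t)$ be the row vector with a one in position $\bm X(t)$ and zeroes elsewhere. The Markov property reads $\E[\bm\xi(s)\mid\F^X(t)]=\bm\xi(t)\bm P(t,s)$. Together with~\eqref{eq:forward}, it shows that $\bm\xi(t)-\int_0^t\bm\xi(x)\bm M(x)\md x$ is a martingale. This is Dynkin's martingale, and it is bounded on bounded intervals. The Stieltjes integral of a bounded predictable process with respect to a square-integrable martingale of finite variation is a martingale~\cite[Section~I.4d]{JacodShiryaev}. Hence, with $\Delta\bm\xi(x)=\bm\xi(x)-\bm\xi(x-)$,
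\begin{equation}\label{eq:dynkin}
\E\bigg[\sum_{0<x\le t}\Delta\bm\xi(x)\bm w(x)\bigg]=\int_0^t\E\big[\bm\xi(x)\bm M(x)\bm w(x)\big]\md x
\end{equation}
for every bounded $\mathbb F^X$-predictable column vector process $\bm w$.

\section{Setup}\label{sec:setup}

Subsection~\ref{subsec:model} describes the model of~\cite{ABF}. Subsection~\ref{subsec:candidate} defines the candidate for the filter and notes two deterministic identities that it satisfies.

\subsection{Probabilistic model}\label{subsec:model}

The macrostates form the set $\mathcal J=\{1,\dots,J\}$, and macrostate $j$ contains $d_j\ge1$ microstates. The chain $\bm X$ of Subsection~\ref{subsec:chains} takes values in
\[
E=\{(j,\tilde j): j\in\mathcal J,\ 1\le\tilde j\le d_j\}.
\]
Its first coordinate $Z$ is observed and generates the filtration $\mathbb F^Z=\{\F^Z(t)\}_{t\ge0}$. We have $Z(0)=1$, and the row vector $\bm\pi_1(0)$ is the distribution of the initial microstate.

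The matrix $\bm M$ splits into $d_j\times d_k$ blocks $\bm M_{jk}$, and a vector $\bm v$ indexed by $E$ splits into blocks $\bm v_j$. We let $\bm E_j$ be the matrix for which $\bm v\bm E_j=\bm v_j$ for all rows $\bm v$, and we put
\[
\bar{\bm P}_j(t,s)=\prod_t^s\big(\bm I+\bm M_{jj}(x)\md x\big).
\]

Let $T_1,T_2,\dots$ be the successive jump times of $Z$, and let $T_0=0$. When $T_n<\infty$, put $Y_n=Z(T_n)$ and $S_n=(T_0,Y_0,\dots,T_n,Y_n)$. A possible value $s_n=(t_0,y_0,\dots,t_n,y_n)$ of $S_n$ is called a history. The history at time $t$ is
\[
S(t)=S_n,\qquad T_n\le t<T_{n+1}.
\]
It encodes the path of $Z$ on $[0,t]$, so $\F^Z(t)=\sigma(S(t))$. Recall also that a process is $\mathbb F^Z$-predictable if, for $t\in(T_n,T_{n+1}]$, it is given by a Borel function of $(S_n,t)$.

\subsection{The normalized matrix product}\label{subsec:candidate}

For a non-negative row vector $\bm a\neq\bm0$, write $\langle\bm a\rangle=\bm a/(\bm a\one)$, and set $\langle\bm0\rangle=\bm0$. For a history $s_n$ and $t\ge t_n$, define
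\[
\bm\alpha(s_n)=\bm\pi_1(0)\prod_{\ell=0}^{n-1}\bar{\bm P}_{y_\ell}(t_\ell,t_{\ell+1})\bm M_{y_\ell y_{\ell+1}}(t_{\ell+1}),
\qquad
\bm g(s_n,t)=\big\langle\bm\alpha(s_n)\bar{\bm P}_{y_n}(t_n,t)\big\rangle .
\]
The function $\bm g(s_n,\cdot)$ is locally absolutely continuous. With $j=y_n$ and $k\ne j$, it satisfies, for almost every $t>t_n$,
\begin{align}
\bm g(s_n,t)\bm M_{jj}(t)\big(\bm I-\one\bm g(s_n,t)\big)&=\frac{\partial}{\partial t}\bm g(s_n,t),\label{eq:stay}\\
\bm g(s_n,t)\bm M_{jk}(t)\big(\bm I-\one\bm g((s_n,t,k),t)\big)&=\bm0.\label{eq:jump}
\end{align}
These claims are trivial if $\bm\alpha(s_n)=\bm0$. Otherwise the denominator of $\bm g(s_n,t)$ is positive by~\eqref{eq:positive}, and~\eqref{eq:stay} is the quotient rule. For~\eqref{eq:jump}, put $\bm a=\bm g(s_n,t)\bm M_{jk}(t)$. Then $\bm g((s_n,t,k),t)=\langle\bm a\rangle$, so the left-hand side is $\bm a-(\bm a\one)\langle\bm a\rangle=\bm0$.

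Our candidate for the filter is the row vector $\bm\gamma(t)$, indexed by $E$, whose block number $Z(t)$ equals $\bm g(S(t),t)$ and whose other blocks are zero.

\section{Properties of $Z$}\label{sec:propZ}

We first state that the candidate is correct, and then give the compensators of the counting processes
\[
N_{jk}(t)=\#\{x\in(0,t]: Z(x-)=j,\ Z(x)=k\},\qquad j\ne k.
\]

\begin{proposition}\label{prop:filter}
For every $t\ge0$, we have $\E[\bm\xi(t)\mid\F^Z(t)]=\bm\gamma(t)$ almost surely. Moreover, almost surely, $\bm\alpha(S_n)\ne\bm0$ for all $n$ with $T_n<\infty$.
\end{proposition}
\begin{proof}
See Appendix~\ref{ap:A}.
\end{proof}

By the second assertion and~\eqref{eq:positive}, the denominators in the main theorem are almost surely positive.

\begin{theorem}[{\cite[Theorem~4.3]{ABF}}]\label{thm:main}
For $j\ne k$, let
\[
\lambda_{jk}(t)=\sum_{n\ge0}1_{(T_n<t\le T_{n+1})}1_{(Y_n=j)}\,
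\frac{\bm\alpha(S_n)\bar{\bm P}_j(T_n,t)}{\bm\alpha(S_n)\bar{\bm P}_j(T_n,t)\one}\,\bm M_{jk}(t)\one .
\]
Then $\Lambda_{jk}(t)=\int_0^t\lambda_{jk}(x)\md x$ is the $(\mathbb F^Z,\Prob)$-compensator of $N_{jk}$, and $N_{jk}-\Lambda_{jk}$ is a martingale.
\end{theorem}
\begin{proof}
See Appendix~\ref{ap:A}.
\end{proof}

The distribution of the marked point process, from which the theorem is deduced in~\cite{ABF}, is here a consequence of it.

\begin{corollary}[{\cite[Proposition~4.1]{ABF}}]\label{cor:mpp}
Write $j=y_n$, and let $k\neq j$ and $t\ge t_n$. Versions of the conditional distributions of the next jump time and the next macrostate are
\begin{align*}
\Prob(T_{n+1}>t\mid S_n=s_n)&=\frac{\bm\alpha(s_n)\bar{\bm P}_j(t_n,t)\one}{\bm\alpha(s_n)\one},\\
\Prob(Y_{n+1}=k\mid S_n=s_n,\,T_{n+1}=t)&=\frac{\bm\alpha(s_n)\bar{\bm P}_j(t_n,t)\bm M_{jk}(t)\one}{\sum_{\ell\ne j}\bm\alpha(s_n)\bar{\bm P}_j(t_n,t)\bm M_{j\ell}(t)\one}.
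\end{align*}
\end{corollary}
\begin{proof}
See Appendix~\ref{ap:A}.
\end{proof}

\begin{remark}
The reset property of~\cite{ABF} requires that $\bm M_{jk}(t)=\bm\beta_{jk}(t)\bm\pi_k(t)$ for $j\ne k$, with non-negative columns $\bm\beta_{jk}(t)$ and probability rows $\bm\pi_k(t)$. In that case $\bm\alpha(S_n)$ is almost surely a positive multiple of $\bm\pi_{Y_n}(T_n)$, which may therefore replace it in Theorem~\ref{thm:main}. This gives the semi-Markovian rates of~\cite[Subsection~4.2]{ABF}.\hfill$\triangle$
\end{remark}

\section{Valuation}\label{sec:valuation}

The cash flows and reserves of~\cite{ABF} are computed from the conditional joint distribution of $\bm X$ and the duration $U$, where $U(t)=t-T_n$ for $T_n\le t<T_{n+1}$. This distribution also follows from Proposition~\ref{prop:filter}. Below, $\bm e_{\tilde j}$ is the unit column vector of dimension $d_j$ with its one in position $\tilde j$.

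\begin{theorem}[{\cite[Theorem~5.1]{ABF}}]\label{thm:occupation}
Let $0\le t\le s$, $z\ge0$, and $r=(s-z)\vee t$. Then, almost surely,
\[
\Prob\big(\bm X(s)=(j,\tilde j),\,U(s)>z\mid\F^Z(t)\big)
=1_{(t-U(t)<s-z)}\,\bm\gamma(t)\bm P(t,r)\bm E_j\bar{\bm P}_j(r,s)\bm e_{\tilde j}.
\]
\end{theorem}
\begin{proof}
See Appendix~\ref{ap:A}.
\end{proof}

To obtain the expression as it is written in~\cite{ABF}, substitute $t-U(t)=T_n$ and $\bm\gamma(t)=\bm g(S_n,t)\bm E_{Y_n}^{\top}$ on the event $\{T_n\le t<T_{n+1}\}$.

\section{Concluding remarks}\label{sec:conc}

The verification of the filter uses the matrix product only through its initial value, the bound $|\bm g|\le1$, and the identities~\eqref{eq:stay}--\eqref{eq:jump}. The vector in Lemma~\ref{lem:path} is bounded by $2$ however many jumps have occurred and however small the normalizing constants are. This is why one estimate covers all sojourns at once, and why positivity need not be established beforehand.

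No continuity or positivity of the transition rates is assumed. In particular, the proof applies as it stands to the piecewise constant rates used for estimation in~\cite{AhmadBladt}.

\appendix
\section{Proofs}\label{ap:A}

We begin with an identity that holds path by path. This lemma and the two proofs that follow it establish the main theorem. The last two proofs concern its companion results.

\begin{lemma}\label{lem:path}
Let $\bm f$ be a Borel map from histories to column vectors in $[-1,1]^E$, and put $\varphi(t)=(\bm\xi(t)-\bm\gamma(t))\bm f(S(t))$. There is an $\mathbb F^Z$-predictable column vector process $\bm w$ with $|\bm w|\le2$ such that
\[
\varphi(t)-\varphi(0)=\sum_{0<x\le t}\Delta\bm\xi(x)\bm w(x)-\int_0^t\bm\gamma(x)\bm M(x)\bm w(x)\md x,\qquad t\ge0.
\]
\end{lemma}

\begin{proof}
Let $T_n<x\le T_{n+1}$ and $j=Y_n$. Denote by $S^k$ the history that results at time $x$ if $Z(x)=k$, so that $S^j=S_n$ and $S^k=(S_n,x,k)$ for $k\ne j$. Define $\bm w$ by centring $\bm f$ in each block:
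\[
\bm w_k(x)=\big(\bm I-\one\bm g(S^k,x)\big)\bm f_k(S^k),\qquad k\in\mathcal J.
\]
This is a Borel function of $(S_n,x)$, so $\bm w$ is predictable, and $|\bm w|\le2$.

If $Z(x)=k$, then $\bm\xi(x)$ and $\bm\gamma(x)$ vanish outside block $k$, and $\bm\xi_k(x)\one=1$. Therefore
\[
\bm\xi(x)\bm w(x)=\big(\bm\xi_k(x)-\bm g(S^k,x)\big)\bm f_k(S^k)=\varphi(x).
\]
Since $\bm g(S_n,\cdot)$ is continuous, the same calculation in block $j$ gives $\bm\xi(x-)\bm w(x)=\varphi(x-)$. Thus $\Delta\varphi(x)=\Delta\bm\xi(x)\bm w(x)$.

Between the jumps of $\bm X$, both $\bm\xi$ and $S$ are constant. There $\varphi$ is absolutely continuous, and \eqref{eq:stay} followed by~\eqref{eq:jump} gives, almost everywhere,
\[
\varphi'(x)=-\bm g(S_n,x)\bm M_{jj}(x)\bm w_j(x)
=-\sum_{k\in\mathcal J}\bm g(S_n,x)\bm M_{jk}(x)\bm w_k(x)
=-\bm\gamma(x)\bm M(x)\bm w(x).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:filter}]
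Put $\bm\varepsilon(t)=\E[\bm\xi(t)\mid\F^Z(t)]-\bm\gamma(t)$ and $\delta(t)=\sup_{x\le t}\E|\bm\varepsilon(x)|$. The function $\delta$ is non-decreasing and at most $2$.

Fix $t$. Since $\F^Z(t)=\sigma(S(t))$, we may choose $\bm f$ in Lemma~\ref{lem:path} so that $\bm f(S(t))$ is the column of signs of the entries of $\bm\varepsilon(t)$. Then $\E[\varphi(t)]=\E|\bm\varepsilon(t)|$. Also $\E[\varphi(0)]=0$, because $S(0)$ is deterministic and $\E[\bm\xi(0)]=\bm\gamma(0)$. Take expectations in the lemma, apply~\eqref{eq:dynkin}, and condition on $\F^Z(x)$ under the integral:
\begin{align*}
\E|\bm\varepsilon(t)|&=\int_0^t\E\big[(\bm\xi(x)-\bm\gamma(x))\bm M(x)\bm w(x)\big]\md x\\
&=\int_0^t\E\big[\bm\varepsilon(x)\bm M(x)\bm w(x)\big]\md x
\le2\int_0^t|\bm M(x)|\,\delta(x)\md x .
\end{align*}
The last expression is non-decreasing in $t$, so it also bounds $\delta(t)$. Gr\"onwall's inequality gives $\delta\equiv0$, which is the first assertion.

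In particular, almost surely $\bm\gamma(m)\one=1$, and hence $\bm\alpha(S(m))\ne\bm0$, for all $m\in\mathbb N$. The second assertion follows, since $\bm\alpha(S_n)$ is a left factor of $\bm\alpha(S(m))$ when $T_n\le m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $r\le t$ and $A\in\F^Z(r)$, and apply~\eqref{eq:dynkin} to
\[
\bm w(x)=1_A1_{(x>r)}1_{(Z(x-)=j)}\bm E_k\one .
\]
The sum on the left is $1_A(N_{jk}(t)-N_{jk}(r))$. On the right, $\bm w(x)$ is $\F^Z(x)$-measurable, so Proposition~\ref{prop:filter} allows us to replace $\bm\xi(x)$ by $\bm\gamma(x)$. Outside the jump times of $Z$, we have $\bm\gamma(x)\bm M(x)\bm w(x)=1_A1_{(x>r)}\lambda_{jk}(x)$. Hence
\[
\E\big[1_A(N_{jk}(t)-N_{jk}(r))\big]=\E\big[1_A(\Lambda_{jk}(t)-\Lambda_{jk}(r))\big]<\infty,
\]
so $N_{jk}-\Lambda_{jk}$ is an $\mathbb F^Z$-martingale. Being continuous, adapted, and non-decreasing, $\Lambda_{jk}$ is the compensator.
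\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mpp}]
Write $\bar F(t)=\Prob(T_{n+1}>t\mid S_n=s_n)$ and $\bm a(t)=\bm\alpha(s_n)\bar{\bm P}_j(t_n,t)$. For a Borel set $C$, the predictable process $1_{(S_n\in C)}1_{(T_n<x\le T_{n+1})}$ has the same expected integral over $(0,t]$ against $N_{jk}$ as against $\Lambda_{jk}$. Thus, for almost every $s_n$ under the law of $S_n$,
\begin{equation}\label{eq:next}
\Prob(T_{n+1}\le t,\,Y_{n+1}=k\mid S_n=s_n)=\int_{t_n}^t\bar F(x)\,\frac{\bm a(x)\bm M_{jk}(x)\one}{\bm a(x)\one}\md x,
\end{equation}
first for rational $t\ge t_n$ and then, by right-continuity, for all $t\ge t_n$. Sum over $k\ne j$ and use $\sum_{k\ne j}\bm M_{jk}\one=-\bm M_{jj}\one$. This shows that $\bar F$ is absolutely continuous with $\bar F'=\bar F\,(\bm a\one)'/(\bm a\one)$ almost everywhere, so $\bar F/(\bm a\one)$ is constant. Since $\bar F(t_n)=1$, the first formula follows. The density in~\eqref{eq:next} now equals $\bm a(x)\bm M_{jk}(x)\one/(\bm\alpha(s_n)\one)$, and normalizing it over $k$ gives the second formula.
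\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:occupation}]
Let $\tau=\inf\{x\ge r:Z(x)\ne j\}$. For $A\in\F^X(r)$ and $v\ge r$, put
\[
\bm u(v)=\E[1_A\bm\xi_j(v\wedge\tau)]=\E[1_A1_{(\tau>v)}\bm\xi_j(v)].
\]
Applying~\eqref{eq:dynkin} to the columns of $1_A1_{(r<x\le\tau)}\bm E_j$ gives $\bm u(v)=\bm u(r)+\int_r^v\bm u(x)\bm M_{jj}(x)\md x$. Hence $\bm u(s)=\bm u(r)\bar{\bm P}_j(r,s)$, which means that
\[
\E[1_{(\tau>s)}\bm\xi_j(s)\mid\F^X(r)]=\bm\xi(r)\bm E_j\bar{\bm P}_j(r,s).
\]
Condition on $\F^X(t)$ and then on $\F^Z(t)$. The Markov property and Proposition~\ref{prop:filter} yield
\[
\E[1_{(\tau>s)}\bm\xi_j(s)\mid\F^Z(t)]=\bm\gamma(t)\bm P(t,r)\bm E_j\bar{\bm P}_j(r,s).
\]
As $U(t)$ is $\F^Z(t)$-measurable, it remains to check that, up to a null set,
\[
\{Z(s)=j,\ U(s)>z\}=\{t-U(t)<s-z\}\cap\{\tau>s\}.
\]
The inequality $U(s)>z$ says that the last of the times $T_n$ in $[0,s]$ is smaller than $s-z$. If $s-z\le t$, then $r=t$ and the two sides coincide. If $s-z>t$, the first event on the right is certain, and the two sides can differ only if $Z$ jumps at the fixed time $r$. This has probability zero, because the compensators are continuous.
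\end{proof}

\end{document}
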